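\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
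\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\norm}{\mathfrak{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\vt}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sbad}{S_{\mathrm{bad}}}
\newcommand{\qr}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for generalised divisor sums]
{A short proof of the lower bound for generalised divisor sums over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
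Frei and Sofos proved a lower bound of the predicted order for divisor sums, twisted by Jacobi symbols, over the values of any system of binary forms of complexity at most $3$ over a number field. We give a short proof of this theorem in full generality. The same estimate yields their asymptotic formula in arithmetic progressions. The argument rests on Minkowski's second theorem and classical algebraic number theory. It needs no o-minimality, contour integration, Wirsing-type theorem or explicit volume computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short, self-contained proof of the two theorems of Frei and Sofos \cite{FS} on twisted divisor sums over values of binary forms.

\subsection{Divisor sums}
Greaves \cite{Gre} found the average of the divisor function over the values of an irreducible binary cubic form, and Daniel \cite{Dan} reached degree $4$. Daniel's method shortens the divisors by the hyperbola trick, turns each divisibility condition into a union of lattices, and sums the lattice point errors according to the shortest vector. It underlies much later work over $\Q$, for example that of de la Bret\`eche and Browning \cite{BB}, Browning \cite{Bro}, and de la Bret\`eche and Tenenbaum \cite{BT}. It saves a power in degree $3$ but not in degree $4$. For the form $s^4+t^4$, a power saving was recently obtained by Leung and Pandey \cite{LP} using the delta method and automorphic forms.

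\subsection{Generalised divisor sums}
Conic bundles lead to sums in which a divisor $d$ of $F(s,t)$ is weighted by a Jacobi symbol $(\frac{G(s,t)}{d})$. Sofos \cite{Sof} treated such sums over $\Q$ in total degree at most $3$. Frei and Sofos \cite{FS} conjectured a lower bound over every number field and proved it in complexity at most $3$, with no restriction on the total degree. Their theorem is the analytic input for the lower bounds towards Manin's conjecture of Frei, Loughran and Sofos \cite{FLS}. Browning and Sofos \cite{BS} went on to total degree $4$ over $\Q$, using Hooley's $\Delta$-function. We know of no proof of the theorem over number fields other than the original one.

\subsection{The set-up}
The definitions are those of \cite{FS}. Let $K$ be a number field of degree $m$ with ring of integers $\OO$, and let $K_\infty=K\otimes_\Q\R$. Ideals are non-zero and integral, $\fp$ denotes a prime ideal of $\OO$, and $\norm$ is the absolute norm.

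\subsubsection{Systems of forms}
A \emph{system} $\FF=\{(F_i,G_i):1\leq i\leq n\}$ consists of binary forms over $\OO$ such that the $F_i$ are irreducible and pairwise coprime in $K[s,t]$, and each $G_i$ has even degree and is not divisible by $F_i$ in $K[s,t]$. Let $\vt_i$ be a zero of $F_i$ of the shape $(\theta_i,1)$ or $(1,0)$, and put $K_i=K(\vt_i)$. Call the index $i$ \emph{split} if $G_i(\vt_i)$ is a square in $K_i$, and let $J$ be the set of non-split indices. The \emph{rank} and the \emph{complexity} of $\FF$ are
\[
\rho=\rho(\FF)=n-|J|,\qquad c(\FF)=\sum_{i\in J}\deg F_i .
\]

\subsubsection{Weights}
Let $\cZ_K$ be the set of multiplicative functions $f$ on ideals that take values in $(-1,\infty)$, are supported on square-free ideals, and satisfy $f(\fp)\ll_f 1/\norm\fp$. We write $\one_f(\fa)=\prod_{\fp\mid\fa}(1+f(\fp))$.

\subsubsection{Admissibility}
Fix an ideal $\fr$. A \emph{triplet} $\cP=(\DD,(\sigma,\tau),\fW)$ consists of a product $\DD=\prod_{v\mid\infty}\DD_v\subset K_\infty^2$ of compact balls $\DD_v\subset K_v^2$ of positive radius, a pair with $\sigma\OO+\tau\OO=\fr$, and an ideal $\fW$ divisible by $2\fr$. For $X\geq1$ put
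\[
M^*(\cP,X)=\{\x=(s,t)\in\OO^2\cap X^{1/m}\DD:\ \x\equiv(\sigma,\tau)\bmod\fW,\ s\OO+t\OO=\fr\},
\]
and let $M^*(\cP,\infty)$ be the union of these sets. For $0\neq a\in\OO$, let $a^\flat$ be the largest divisor of $a\OO$ coprime to $\fW$. The triplet is \emph{admissible} if, for all $i$ and all $\x\in M^*(\cP,\infty)$, we have $F_i(\sigma,\tau)\neq0$, $F_i(\x)\neq0$ and
\begin{equation}\label{eq:adm}
\qr{G_i(\x)}{F_i(\x)^\flat}=1,
\end{equation}
with the Jacobi symbol of $K$. It is \emph{strongly admissible} if moreover $F_i(\sigma,\tau)\notin\fW$ and $v_\fp(F_i(\x))=v_\fp(F_i(\sigma,\tau))$ for all such $i,\x$ and all $\fp\mid\fW$.

\subsection{The lower bound}
For $f\in\cZ_K$ and admissible $\cP$, define
\[
r(\cP;\x)=\prod_{i=1}^n\one_f(F_i(\x)^\flat)\sum_{\fc_i\mid F_i(\x)^\flat}\qr{G_i(\x)}{\fc_i},
\qquad
D(\FF,f,\cP;X)=\sum_{\x\in M^*(\cP,X)}r(\cP;\x).
\]
Each sum over $\fc_i$ is non-negative, as one sees by factoring it over primes.

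\begin{theorem}[{\cite[Theorem 1.1]{FS}}]\label{thm:1}
Let $K$, $\fr$ and $f\in\cZ_K$ be arbitrary, and suppose that $c(\FF)\leq3$. There is a finite set $\Sbad$ of prime ideals such that, for every admissible triplet $\cP$ with $\fW$ divisible by all primes in $\Sbad$,
\[
D(\FF,f,\cP;X)\gg X^2(\log X)^{\rho(\FF)}\qquad(X\to\infty).
\]
The implied constant is independent of $X$.
\end{theorem}

\subsection{Skeleton of the proof and a further result}
Our argument also gives the second theorem of Frei and Sofos.

\begin{theorem}[{\cite[Theorem 1.2]{FS}}]\label{thm:2}
Suppose in addition that $\rho(\FF)=0$. There are an ideal $\fW_0$ and $\beta_1,\beta_2>0$ with the following property. Let $\cP$ be strongly admissible with $\fW_0\mid\fW$. Let $\fd$ be an ideal, put $\cP_\fd=(\DD,(\sigma,\tau),\fd\fW)$, and assume that $\fd$ is coprime to $F_1(\x)\cdots F_n(\x)\fW$ for all $\x\in M^*(\cP_\fd,\infty)$. Then
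\[
\sum_{\x\in M^*(\cP_\fd,X)}r(\cP;\x)=\beta_0\frac{\one_{f_0}(\fd)}{\norm\fd^2}X^2+O(X^{2-\beta_1}\norm\fd^{\beta_2}),
\]
where $\beta_0>0$, $f_0\in\cZ_K$ and the implied constant are independent of $\fd,\sigma,\tau$ and $X$.
\end{theorem}

In \cite{FS}, Theorem \ref{thm:1} is deduced by summing Theorem \ref{thm:2} over many progressions. Here both follow directly from Proposition \ref{prop:main}. Three changes shorten the proof.

First, we merge primitivity, the weight $\one_f$ and all congruences into periodic functions, which we sum by tiling. The error depends only on the diameter of a tile, and for an $\OO$-module of rank two this is controlled by the index and the shortest vector. This replaces the o-minimal counting theorem of Barroero and Widmer \cite{BW}, the separate count of primitive lattice points, and the four-fold factorisation of the moduli in \cite[\S4.1]{FS}.

Second, we cut the hyperbola at its exact midpoint, which depends on $\x$, and we sum over the divisors \emph{before} integrating over $\DD$. The volume analysis and the inductive partial summation of \cite[\S\S4.4--4.6]{FS} then become unnecessary.

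Third, one convolution identity handles split and non-split indices together, and the main term in Theorem \ref{thm:1} follows by dominated convergence. This removes Perron's formula, the convexity bound and Wirsing's theorem.

The individual tools are not new. The hyperbola trick and the summation over shortest vectors follow Daniel \cite{Dan}, as in \cite{Sof,FS}. From \cite{FS} we keep the reduction in \S\ref{s:red}, the truncation of the split divisor sums and the characters $\chi_i$. Lemma \ref{lem:basis} is an easy case of Minkowski's theorem over number fields; see \cite{BV}, and \cite{BSJ} for its use on conic bundles. The tiling argument is the classical Lipschitz principle. Convolution in several variables is used for related main terms in \cite{BB} and \cite[\S2]{Bro}. Theorem \ref{thm:2} does not specify $\beta_1$ and $\beta_2$, and our values are weaker than those one can extract from \cite{FS}.

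Section \ref{s:prelim} contains four lemmas. The theorems are proved in \S\ref{s:one} and \S\ref{s:two}.

\begin{notation}
From now on $c(\FF)\leq3$, and
\[
F=F_1\cdots F_n,\qquad \gamma=\frac1{3m},\qquad\delta=\frac1{120nm^3},\qquad T=X^{1/m},\qquad Z=X^\delta .
\]
We fix a Euclidean norm on $K_\infty^2\cong\R^{2m}$ and scale Lebesgue measure so that $\OO^2$ has covolume $1$. On $K_\infty$ we put $\norm=|N_{K_\infty/\R}|$. The mean of a periodic function $\phi$ on $\OO^2$ is $\E(\phi)$, and $\ind_U$ is the indicator function of a set $U$. Unless stated otherwise, implied constants depend only on $K,\FF,f,\DD$ and $\epsilon$, where $\epsilon>0$ is arbitrarily small and may change from line to line. We often use the divisor bound: the number of divisors of $\fa$ is $O(\norm\fa^\epsilon)$, and so is $\prod_{\fp\mid\fa}C$ for fixed $C\geq1$.
\end{notation}

\section{Preliminaries}\label{s:prelim}

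\subsection{Lattice point counting}
A non-zero element of an ideal $\fa$ has norm at least $\norm\fa$. Hence
\begin{equation}\label{eq:short}
\|\x\|\gg\norm\fa^{1/m}\qquad(\mathbf0\neq\x\in\fa\OO^2).
\end{equation}

\begin{lemma}\label{lem:basis}
Let $\Lambda\subseteq\OO^2$ be an $\OO$-submodule of finite index $q$, and let $\bv$ be a shortest non-zero vector of $\Lambda$. Then $\Lambda$ contains $2m$ vectors of length $O(q^{1/m}/\|\bv\|)$ that are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Let $\bw$ be a shortest vector of $\Lambda\smallsetminus K\bv$. As $K\bv$ spans only $m$ real dimensions, the last $m$ successive minima of $\Lambda$ are at least $\|\bw\|$. Minkowski's second theorem gives $\|\bv\|^m\|\bw\|^m\ll q$. Now multiply $\bv$ and $\bw$ by the elements of a fixed integral basis of $\OO$.
\end{proof}

We need one standard bound for volumes. If $i\in J$ and $\mathscr B\subset K_\infty^2$ is a fixed ball, then
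\begin{equation}\label{eq:level}
\vol\{\y\in\mathscr B:|\norm F_i(\y)-u|\leq\eta\}\ll\eta^\gamma\qquad(u\in\R,\ \eta>0).
\end{equation}
Indeed, $\norm F_i=|P|$ for a non-zero real form $P$ of degree $d=m\deg F_i\leq3m$. Fix $\mathbf e$ with $P(\mathbf e)\neq0$. On each line in the direction $\mathbf e$, the polynomial $P\pm u$ has degree $d$ and leading coefficient $P(\mathbf e)$. It can therefore have modulus at most $\eta$ only within $O(\eta^{1/d})$ of one of its complex roots. By Fubini's theorem the volume is $\ll\min(1,\eta^{1/d})\leq\eta^\gamma$.

\begin{lemma}\label{lem:tile}
Let $u_i\in\R$ for $i\in J$. Let $W:K_\infty^2\to[0,8]$ vanish outside $\DD$ and be locally constant outside
\[
\Gamma=\partial\DD\cup\bigcup_{i\in J}\{\y\in\DD:\norm F_i(\y)=u_i\}.
\]
Suppose that $\phi:\OO^2\to\R$ has $2m$ linearly independent periods of length at most $\eta T$. Then
\[
\sum_{\x\in\OO^2}\phi(\x)W(\x/T)=X^2\,\E(\phi)\int W(\y)\,\mathrm d\y+O\big(X^2\,\E(|\phi|)(\eta^\gamma+\eta^{2m})\big).
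\]
\end{lemma}

\begin{proof}
Tile $K_\infty^2$ by translates of the half-open parallelepiped $\Pi$ spanned by the periods. The sum of $\phi$ over a tile is $\E(\phi)\vol\Pi$, and likewise for $|\phi|$. If a tile misses $T\Gamma$, then $W(\x/T)$ is constant on it, so it contributes equally to the sum and to $\E(\phi)\int W(\x/T)\,\mathrm d\x$. Any other tile contributes $O(\E(|\phi|)\vol\Pi)$ to each.

After scaling by $1/T$, these other tiles lie within distance $2m\eta$ of $\Gamma$. If $\eta\geq1$, this neighbourhood has volume $O(\eta^{2m})$. If $\eta<1$, the part near $\partial\DD$ has volume $O(\eta)$. On the rest we have $|\norm F_i(\y)-u_i|\ll\eta$ for some $i\in J$, and \eqref{eq:level} applies.
\end{proof}

\subsection{Roots of $F$ and their lattices}\label{s:roots}
Define completely multiplicative functions $\chi_i$ on the ideals of $K_i$ as follows. If $i$ is split, then $\chi_i=1$. Otherwise $\chi_i(\fP)$ is $1$, $-1$ or $0$ according as the prime $\fP$ is split, inert or ramified in $K_i(\sqrt{G_i(\vt_i)})$. Choose a finite set $\Sbad$ such that every $\fp\notin\Sbad$ has the following properties.
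\begin{enumerate}
\item[(a)] We have $\fp\nmid2$ and $|f(\fp)|\leq1$.
\item[(b)] The form $F$ is separable modulo $\fp$. Thus each zero of $F$ in $\PP^1(\OO/\fp)$ is a zero of exactly one $F_i$, and by Hensel's lemma it lifts uniquely to a zero modulo each power of $\fp$.
\item[(c)] For each $i$, the map $\fP\mapsto\xi=\vt_i\bmod\fP$ is a bijection from the primes $\fP\mid\fp$ of $K_i$ with $\norm\fP=\norm\fp$ to the zeros of $F_i$ in $\PP^1(\OO/\fp)$, and $\chi_i(\fP)=(\frac{G_i(\xi)}{\fp})$.
\end{enumerate}
Property (c) holds for all but finitely many $\fp$ by Dedekind's theorem on the factorisation of primes. The symbol is well defined because $\deg G_i$ is even. We shall enlarge $\Sbad$ once more, in \S\ref{s:avg}, and $\fW$ will always be divisible by its members.

A \emph{root} is a zero $\xi$ of $F$ in $\PP^1(\OO/\fq)$, for some ideal $\fq$ coprime to $\fW$. The modulus $\fq$ is part of the data, and there is one root with $\fq=\OO$. To a root we attach
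\[
\fc_i=\fq+F_i(\xi)\OO,\qquad\chi(\xi)=\prod_{i=1}^n\qr{G_i(\xi)}{\fc_i},\qquad\Lambda_\xi=\OO\xi+\fq\OO^2 .
\]
These do not depend on the representative of $\xi$ in $\OO^2$, and $\Lambda_\xi$ has index $\norm\fq$. By (b), the $\fc_i$ are pairwise coprime with product $\fq$, and there are $O(\norm\fq^\epsilon)$ roots modulo $\fq$. Since $\x\in\Lambda_\xi$ implies $\fq\mid F(\x)$, the divisor bound gives
\begin{equation}\label{eq:few}
\#\{\xi:\x\in\Lambda_\xi\}\ll\|\x\|^\epsilon\qquad(\x\in\OO^2,\ F(\x)\neq0).
\end{equation}

Let $\bv_\xi$ be a shortest non-zero vector of $\Lambda_\xi$, and put
\[
\eta_\xi=\frac{\norm\fq^{1/m}}{T\|\bv_\xi\|}.
\]
The next lemma says that the tiles provided by Lemma \ref{lem:basis} are small on average. This is where $c(\FF)\leq3$ is essential.

\begin{lemma}\label{lem:daniel}
Fix $C\geq1$. Summing over the roots with
\begin{equation}\label{eq:range}
\norm\fc_i\leq CX^{(\deg F_i)/2}\quad(i\in J),\qquad\norm\fc_i\leq Z\quad(i\notin J),
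\end{equation}
we have
\[
\sum_\xi\frac{\eta_\xi^\gamma+\eta_\xi^{2m}}{\norm\fq}\ll_C X^{-1/(30m^2)+\epsilon}.
\]
\end{lemma}

\begin{proof}
All these roots have $\norm\fq\ll X^{3/2}Z^n\leq X^{8/5}$.

Suppose first that $F_i(\bv_\xi)=0$ for some $i$. Then $F_i$ is linear, so $\norm\fc_i\ll X^{1/2}$. Writing $\bv_\xi\equiv\alpha\xi\bmod\fq$, we get $\alpha F_i(\xi)\in\fq$ and hence $\alpha\in\fq\fc_i^{-1}$. Thus $\bv_\xi\in\fq\fc_i^{-1}\OO^2$, and \eqref{eq:short} gives $\eta_\xi\ll\norm\fc_i^{1/m}/T\ll T^{-1/2}$. These roots, together with all those having $\eta_\xi\leq T^{-1/10}$, therefore contribute
\[
\ll T^{-\gamma/10}\sum_{\norm\fq\ll X^{8/5}}\norm\fq^{\epsilon-1}\ll X^{-1/(30m^2)+\epsilon}.
\]

Each remaining root has $F(\bv_\xi)\neq0$ and $T^{1/10}\eta_\xi>1$. The latter implies $\|\bv_\xi\|\ll T$ and
\[
\frac{\eta_\xi^\gamma+\eta_\xi^{2m}}{\norm\fq}\leq\frac{2(T^{1/10}\eta_\xi)^{2m}}{\norm\fq}
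=\frac{2\norm\fq}{X^{9/5}\|\bv_\xi\|^{2m}}\ll\frac{X^{-1/5}}{\|\bv_\xi\|^{2m}}.
\]
By \eqref{eq:few}, a given vector equals $\bv_\xi$ for $O(X^\epsilon)$ of these roots. The sum of $\|\bv\|^{-2m}$ over $\bv\in\OO^2$ with $0<\|\bv\|\ll T$ is $O(\log2X)$, so these roots contribute $O(X^{-1/5+\epsilon})$.
\end{proof}

\subsection{Averages of local densities}\label{s:avg}
Put $B_i(y)=\sum_{\norm\fA\leq y}\chi_i(\fA)/\norm\fA$, where $\fA$ runs over the ideals of $K_i$. There are constants $\kappa_i>0$ such that
\begin{equation}\label{eq:weber}
B_i(y)\sim\kappa_i\log y\quad(i\notin J,\ y\to\infty),\qquad B_i(y)=\kappa_i+O(y^{-\gamma})\quad(i\in J,\ y>0).
\end{equation}
This is classical. By Weber's theorem \cite[Ch.~VI, \S3]{Lan}, each ray class of a number field of degree $d$ contains $\kappa y+O(y^{1-1/d})$ ideals of norm at most $y$, where $\kappa>0$ depends only on the field and the modulus. For $i\in J$ we have $[K_i:\Q]\leq3m$, and $\chi_i$ is a non-trivial ray class character by the reciprocity law \cite[Ch.~X]{Lan}. Partial summation gives \eqref{eq:weber}. For $i\in J$, the constant $\kappa_i=L(1,\chi_i)$ is positive because it is the ratio of the residues at $1$ of two Dedekind zeta functions.

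The following functions on $\OO^2$ will encode both primitivity and the weight $\one_f$. For $\fp\nmid\fW$ let
\[
g_\fp(\x)=\begin{cases}-1&\text{if }\x\in\fp\OO^2,\\ f(\fp)&\text{if }\x\notin\fp\OO^2\text{ and }\fp\mid F(\x),\\0&\text{otherwise.}\end{cases}
\]
The letter $\fe$ always denotes a square-free ideal coprime to $\fW$. The function $g_\fe=\prod_{\fp\mid\fe}g_\fp$ is periodic modulo $\fe$, and $|g_\fe|\leq1$. Our main term will involve
\[
A(\bY)=\sum_{\norm\fe\leq Y_0}\ \sum_{\substack{\xi\\ \norm\fc_i\leq Y_i\ (1\leq i\leq n)}}\chi(\xi)\,\E(g_\fe\ind_{\Lambda_\xi}),\qquad\bY=(Y_0,\dots,Y_n)\in[0,\infty)^{n+1}.
\]

By the Chinese remainder theorem, the associated formal Dirichlet series is an Euler product,
\[
\cA(\z)=\sum_{\fe,\xi}\frac{\chi(\xi)\,\E(g_\fe\ind_{\Lambda_\xi})}{\norm\fe^{z_0}\norm\fc_1^{z_1}\cdots\norm\fc_n^{z_n}}=\prod_{\fp\nmid\fW}\cA_\fp(\z).
\]
To compute $\cA_\fp$, write $p=\norm\fp$ and let $\nu\leq\deg F$ be the number of roots modulo $\fp$. If $\xi$ is a root modulo $\fp^k$ with $k\geq1$, then $\Lambda_\xi$ has index $p^k$, and modulo $\fp$ it reduces to a line on which $F$ vanishes. So the means of $g_\fp$ over $\OO^2$ and over $\Lambda_\xi$ are, respectively,
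\[
a_\fp=\frac{\nu(p-1)f(\fp)-1}{p^2}\ll\frac1{p^2},\qquad b_\fp=\frac{(p-1)f(\fp)-1}{p}\ll\frac1p .
\]
By (b) and (c), with $\fP$ running over primes of $K_i$,
\begin{equation}\label{eq:euler}
\cA_\fp(\z)=1+\frac{a_\fp}{p^{z_0}}+\Big(1+\frac{b_\fp}{p^{z_0}}\Big)\sum_{i=1}^n\sum_{\substack{\fP\mid\fp\\ \norm\fP=p}}\sum_{k\geq1}\Big(\frac{\chi_i(\fP)}{p^{1+z_i}}\Big)^k .
\end{equation}
The number $\omega_\fp=\cA_\fp(\mathbf0)$ does not depend on $\fW$, and $\omega_\fp=1+O(1/p)$. We add to $\Sbad$ the finitely many primes with $\omega_\fp\leq1/2$. This completes the choice of $\Sbad$.

\begin{lemma}\label{lem:avg}
There are constants $\fS(\fW)>0$ with the following properties.
\begin{enumerate}
\item For fixed $\fW$, the quotient $A(\bY)/\prod_{i\text{ split}}\log(2+Y_i)$ is bounded, and it tends to $\fS(\fW)$ as $\min_iY_i\to\infty$.
\item If $\rho=0$ and all $Y_i>0$, then $A(\bY)=\fS(\fW)+O(\norm\fW\sum_{i=0}^nY_i^{-\gamma})$.
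\item For every ideal $\fd$, we have $\fS(\fd\fW)=\fS(\fW)\prod_{\fp\mid\fd,\ \fp\nmid\fW}\omega_\fp^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cA_\fp=1$ for $\fp\mid\fW$. Then $\cA(\z)=H(\z)\prod_{i=1}^nL(1+z_i,\chi_i)$, where
\[
H(\z)=\sum_{\bk\in\N^{n+1}}\frac{h(\bk)}{k_0^{z_0}\cdots k_n^{z_n}}=\prod_\fp H_\fp(\z),\qquad
H_\fp(\z)=\cA_\fp(\z)\prod_{i=1}^n\prod_{\fP\mid\fp}\Big(1-\frac{\chi_i(\fP)}{\norm\fP^{1+z_i}}\Big).
\]
As a power series in the variables $x_i=p^{-1-z_i}$, each $H_\fp$ has constant term $1$ and coefficients $O(1)$. If $\fp\nmid\fW$, then \eqref{eq:euler} shows that the linear terms in $x_1,\dots,x_n$ cancel and that the coefficient of $x_0$ is $O(1/p)$. Take every $z_i=-\gamma$, so that $x_i\leq p^{-2/3}$. The absolute values of the terms of $H_\fp$ then sum to $1+O(p^{-4/3})$ if $\fp\nmid\fW$, and to $O(1)$ otherwise. Hence
\begin{equation}\label{eq:h}
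\sum_\bk|h(\bk)|(k_0\cdots k_n)^\gamma\ll\norm\fW,
\end{equation}
and $H(\mathbf0)$ is an absolutely convergent product of positive factors. Define $\fS(\fW)=H(\mathbf0)\kappa_1\cdots\kappa_n$. This is positive and satisfies (3).

Put $B_0=\ind_{[1,\infty)}$, so that $B_0(y)=1+O(y^{-\gamma})$. Comparing coefficients gives
\[
A(\bY)=\sum_\bk h(\bk)\prod_{i=0}^nB_i(Y_i/k_i).
\]
By \eqref{eq:weber}, the product divided by $\prod_{i\text{ split}}\log(2+Y_i)$ is bounded uniformly in $\bk$ and $\bY$. For fixed $\bk$ this quotient tends to $\kappa_1\cdots\kappa_n$ as $\min_iY_i\to\infty$, so (1) follows by dominated convergence. If $\rho=0$, all the $B_i$ are bounded and the product is $\kappa_1\cdots\kappa_n+O(\sum_i(k_i/Y_i)^\gamma)$. Thus (2) follows from \eqref{eq:h}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{s:one}

Put $\fW_0=\fr^2\prod_{\fp\in\Sbad}\fp$. Both theorems rest on the following estimate.

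\begin{proposition}\label{prop:main}
Let $\cP$ be admissible, with $\fW_0\mid\fW$ and $F_i(\sigma,\tau)\notin\fW$ for all $i$. Suppose that $w_1,\dots,w_n\geq1$ satisfy
\begin{equation}\label{eq:w}
\norm F_i(\x)=w_i\,\norm(F_i(\x)^\flat)\qquad(\x\in M^*(\cP,\infty)).
\end{equation}
For $\x\in K_\infty^2$, define $\bY(\x)$ by $Y_i(\x)=(\norm F_i(\x)/w_i)^{1/2}$ if $i\in J$, and $Y_i(\x)=Z$ if $i=0$ or $i$ is split. Then
\[
D(\FF,f,\cP;X)\geq\frac{2^{|J|}X^2}{\norm\fW^2}\int_\DD A(\bY(T\y))\,\mathrm d\y+O(\norm\fW^{2m}X^{2-\delta+\epsilon}),
\]
with equality if $\rho=0$. The implied constant is independent of $\fW,\sigma,\tau$ and the $w_i$.
\end{proposition}

A strongly admissible triplet satisfies \eqref{eq:w} with $w_i=\prod_{\fp\mid\fW}\norm\fp^{v_\fp(F_i(\sigma,\tau))}$.

\subsection{Reduction to the proposition}\label{s:red}
Let $\cP$ be as in Theorem \ref{thm:1}. Replacing $\fW$ by a power of itself shrinks $M^*(\cP,X)$ and leaves the non-negative summands $r(\cP;\x)$ unchanged. So we may assume that $\fW_0\mid\fW$ and that $v_\fp(\fW)>v_\fp(F_i(\sigma,\tau))$ for all $i$ and all $\fp\mid\fW$. Then $\cP$ is strongly admissible and the proposition applies.

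For almost every $\y\in\DD$, all coordinates of $\bY(T\y)$ tend to infinity with $X$. Since $\log Z=\delta\log X$, Lemma \ref{lem:avg}(1) and dominated convergence give
\[
\liminf_{X\to\infty}\frac{D(\FF,f,\cP;X)}{X^2(\log X)^\rho}\geq\frac{2^{|J|}\delta^\rho\,\fS(\fW)\vol\DD}{\norm\fW^2}>0 .
\]
This is Theorem \ref{thm:1}. The rest of the section proves Proposition \ref{prop:main}.

\subsection{The hyperbola trick}
Let $\x\in M^*(\cP,X)$. If $i\in J$, then complementary divisors of $F_i(\x)^\flat$ have the same symbol by \eqref{eq:adm}, and the product of their norms is $Y_i(\x)^2$. Hence
\[
\sum_{\fc_i\mid F_i(\x)^\flat}\qr{G_i(\x)}{\fc_i}=\sum_{\fc_i\mid F_i(\x)^\flat}\qr{G_i(\x)}{\fc_i}\big(1+\sgn(Y_i(\x)-\norm\fc_i)\big).
\]
If $i$ is split, all the symbols equal $1$ by (c), and we discard the terms with $\norm\fc_i>Z$. This cannot increase $r(\cP;\x)$, because all its factors are non-negative.

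The vector $\x$ is non-zero modulo every $\fp\nmid\fW$. By (b), the ideals $F_i(\x)^\flat$ are therefore pairwise coprime. Moreover, the roots $\xi$ with $\x\in\Lambda_\xi$ are exactly the reductions of $\x$ modulo the products $\fc_1\cdots\fc_n$ with $\fc_i\mid F_i(\x)^\flat$. Multiplying out the $n$ sums, we obtain
\begin{equation}\label{eq:point}
r(\cP;\x)\geq\one_f(F(\x)^\flat)R(\x),
\end{equation}
with equality if $\rho=0$. Here $R$ is defined on all of $\OO^2$ by
\[
R(\x)=\sum_\xi\chi(\xi)\ind_{\Lambda_\xi}(\x)W_\xi(\x/T),\qquad
W_\xi(\y)=\ind_\DD(\y)\prod_{i\in J}\big(1+\sgn(Y_i(T\y)-\norm\fc_i)\big),
\]
and $\xi$ runs over the roots satisfying \eqref{eq:range}. We have chosen $C$ so that $Y_i(T\y)\leq CX^{(\deg F_i)/2}$ for $\y\in\DD$ and $i\in J$. As $w_i\geq1$, it need only depend on $K$, $\FF$ and $\DD$.

\subsection{Passing to periodic weights}
Let $U=(\sigma,\tau)+\fW\OO^2$. Take $\x=(s,t)\in U$ and put $\fa=s\OO+t\OO$. We have $F(\x)\neq0$, since $F_i(\sigma,\tau)\notin\fW$ for all $i$. For $\fp\mid\fW$ we have $v_\fp(\fW)>v_\fp(\fr)$, and so $v_\fp(\fa)=v_\fp(\fr)$. Consequently
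\[
\sum_\fe g_\fe(\x)=\prod_{\fp\nmid\fW}(1+g_\fp(\x))=\begin{cases}\one_f(F(\x)^\flat)&\text{if }\fa=\fr,\\0&\text{otherwise.}\end{cases}
\]
Summing \eqref{eq:point} now gives
\begin{equation}\label{eq:sum}
D(\FF,f,\cP;X)\geq\sum_{\x\in U}R(\x)\sum_\fe g_\fe(\x),
\end{equation}
with equality if $\rho=0$.

We next remove the terms with $\norm\fe>Z$. Only vectors with $0<\|\x\|\ll T$ occur, and $R(\x)\ll X^\epsilon$ by \eqref{eq:few}. Also $g_\fe(\x)$ vanishes unless $\fe\mid F(\x)$, and $g_\fe(\x)\ll\norm\fa\,\norm\fe^{\epsilon-1}$ because $f(\fp)\ll1/\norm\fp$. So these terms total $O(X^\epsilon\norm\fa/Z)$ for each $\x$. By \eqref{eq:short}, distinct points of $\fa\OO^2$ are $\gg\norm\fa^{1/m}$ apart. Thus only ideals with $\norm\fa\ll X$ occur, each for $O(X^2/\norm\fa^2)$ vectors $\x$. The terms with $\norm\fe>Z$ therefore contribute
\[
\ll\frac{X^{2+\epsilon}}{Z}\sum_{\norm\fa\ll X}\frac1{\norm\fa}\ll X^{2-\delta+\epsilon}.
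\]

\subsection{Application of lattice point counting}
What remains of the right side of \eqref{eq:sum} is
\[
\sum_{\norm\fe\leq Z}\sum_\xi\chi(\xi)\sum_{\x\in\OO^2}\phi_{\fe,\xi}(\x)W_\xi(\x/T),\qquad\text{where }\phi_{\fe,\xi}=g_\fe\ind_{\Lambda_\xi}\ind_U .
\]
We have $\E(|\phi_{\fe,\xi}|)\leq1/\norm\fq$, and $\E(\phi_{\fe,\xi})=\norm\fW^{-2}\E(g_\fe\ind_{\Lambda_\xi})$ by the Chinese remainder theorem. Every vector of $\norm(\fe\fW)\Lambda_\xi$ is a period of $\phi_{\fe,\xi}$. By Lemma \ref{lem:basis}, we may apply Lemma \ref{lem:tile} to the inner sum with
\[
\eta\ll Z\,\norm\fW\,\eta_\xi,\qquad u_i=w_i\norm\fc_i^2X^{-\deg F_i}.
\]

For almost every $\y\in\DD$, the weight $W_\xi(\y)$ equals $2^{|J|}$ if $\norm\fc_i\leq Y_i(T\y)$ for all $i\in J$, and $0$ otherwise. So the main terms add up to
\[
\frac{X^2}{\norm\fW^2}\int_\DD\sum_{\norm\fe\leq Z}\sum_\xi\chi(\xi)\,\E(g_\fe\ind_{\Lambda_\xi})W_\xi(\y)\,\mathrm d\y=\frac{2^{|J|}X^2}{\norm\fW^2}\int_\DD A(\bY(T\y))\,\mathrm d\y .
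\]
There are $O(Z)$ ideals $\fe$, so by Lemma \ref{lem:daniel} the errors add up to
\[
\ll X^2Z(Z\,\norm\fW)^{2m}\sum_\xi\frac{\eta_\xi^\gamma+\eta_\xi^{2m}}{\norm\fq}\ll\norm\fW^{2m}X^{2+(2m+1)\delta-1/(30m^2)+\epsilon}.
\]
Since $(2m+2)\delta\leq1/(30m^2)$, this is $O(\norm\fW^{2m}X^{2-\delta+\epsilon})$. Proposition \ref{prop:main} and Theorem \ref{thm:1} are proved. \qed

\section{Proof of Theorem \ref{thm:2}: Asymptotics in progressions}\label{s:two}

Keep $\fW_0$ as in \S\ref{s:one}, and let $\cP$ and $\fd$ be as in the theorem. Implied constants may now depend on $\fr$ and $\fW$. Strong admissibility provides numbers $w_i$ satisfying \eqref{eq:w}. That condition involves $(\sigma,\tau)$ only through its class modulo $\fW$. Choosing the $w_i$ once for each class, we may assume that $w_i\ll1$.

If $\x\in M^*(\cP_\fd,\infty)$, then $F(\x)$ is coprime to $\fd$, so the ideals $F_i(\x)^\flat$ are the same for $\fd\fW$ as for $\fW$. Hence the sum in the theorem is $D(\FF,f,\cP_\fd;X)$, and $\cP_\fd$ satisfies the hypotheses of Proposition \ref{prop:main} with the same $w_i$.

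By \eqref{eq:level} with $u=0$, each function $(\norm F_i(\y))^{-\gamma/2}$ is integrable over $\DD$. Therefore
\[
\int_\DD\sum_{i=0}^nY_i(T\y)^{-\gamma}\,\mathrm d\y\ll Z^{-\gamma}+X^{-\gamma/2}\ll X^{-\gamma\delta}.
\]
Proposition \ref{prop:main} and Lemma \ref{lem:avg}(2), applied with the modulus $\fd\fW$, now give
\[
D(\FF,f,\cP_\fd;X)=\frac{2^n\fS(\fd\fW)\vol\DD}{\norm(\fd\fW)^2}X^2+O(\norm\fd^{2m}X^{2-\gamma\delta}).
\]

Let $f_0$ be the multiplicative function, supported on square-free ideals, with $f_0(\fp)=\omega_\fp^{-1}-1$ for $\fp\nmid\fW$ and $f_0(\fp)=0$ otherwise. Then $|f_0(\fp)|<1$ and $f_0(\fp)\ll1/\norm\fp$, so $f_0\in\cZ_K$. By Lemma \ref{lem:avg}(3) we have $\fS(\fd\fW)=\fS(\fW)\one_{f_0}(\fd)$. The theorem follows with $\beta_0=2^n\fS(\fW)\norm\fW^{-2}\vol\DD$, $\beta_1=\gamma\delta$ and $\beta_2=2m$. \qed

\end{document}
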